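\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{stheorem}{Sample Theorem}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Y}{\mathbb{Y}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\A}{\textup{A}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\eps}{\varepsilon}

\title[A short proof of the multilevel CLT]{A short proof of the multilevel central limit theorem for standard Young tableaux}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Raposo characterized the law of large numbers and the central limit theorem for random partitions in terms of Young generating functions, and extended both to all levels of a random standard Young tableau. We give a short proof of these theorems, with the same hypotheses and the same covariance formula. The Murnaghan--Nakayama rule is a recursion for the logarithm of the generating function of a single diagram, and the branching rule makes this generating function a martingale. Together they give the theorems, their converses and their multilevel versions. We also recover the conditioned Gaussian Free Field in Raposo's three models by one computation.
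\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Overview}

A probability measure $\rho_n$ on the set $\Y_n$ of partitions of $n$ can be described by the shape of a random diagram, or by a character of the symmetric group $S_n$. Raposo \cite{Ra25} collected the values of this character in a power series $\A_{\rho_n}$, the Young generating function. He proved that the shape has Gaussian global fluctuations exactly when $\ln\A_{\rho_n}$ is asymptotically quadratic on the appropriate scale. He also proved that a uniformly random standard Young tableau of that shape then has jointly Gaussian fluctuations at all levels, and he computed their covariance. Informally, the result reads as follows.

\begin{stheorem}[Theorems \ref{ThmCLT} and \ref{ThmMultiCLT}]
The measures $\rho_n$ satisfy a central limit theorem if and only if the linear part of $\ln\A_{\rho_n}(x)$ converges and the nonlinear part of $\ln\A_{\rho_n}(\sqrt n\,x)$ converges to a quadratic form. In that case the shapes filled by the first $\lfloor\alpha n\rfloor$ entries of the tableau, $0<\alpha\le1$, satisfy a joint central limit theorem.
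\end{stheorem}

The proof in \cite[Sections 4--6]{Ra25} expands products of elements of the Gelfand--Tsetlin algebra. It counts products of overlapping permutations with the help of non-crossing partitions, and it establishes cancellations among generalized falling factorials. It then passes through several kinds of cumulants, and treats each converse by a further induction.

The proof given here needs none of these steps. We attach a generating function $\A_\lambda$ to each individual diagram and put $\Phi_\lambda(x)=n^{-1}\ln\A_\lambda(nx)$. The Murnaghan--Nakayama rule becomes
\begin{equation}\label{EqIntro}
\partial_k\Phi_\lambda=\sum_\nu p_k(\lambda,\nu)\exp\big(n(\Phi_\nu-\Phi_\lambda)\big),
\end{equation}
where $\nu$ is $\lambda$ with a border strip of size $k$ removed and the $p_k$ are explicit signed weights. Removing a strip changes the rescaled moments of a diagram by $1/n$ times a polynomial. Hence \eqref{EqIntro} shows, one degree at a time, that all Taylor coefficients of $\Phi_\lambda$ are polynomials in these moments, with coefficients that converge as $n\to\infty$. On the scale of the central limit theorem this says that, after centering,
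\[
\A_\lambda(\sqrt n\,x)\approx\exp\big(\langle\xi,x\rangle-\tfrac12\Gamma[x]\big),
\]
where $\xi$ is the fluctuation of $\lambda$ and $\Gamma$ is a deterministic quadratic form. Taking expectations gives both directions of the characterization. Taking conditional expectations gives the multilevel theorem, because $\A_\lambda$ is a martingale when boxes are removed from the tableau.

From representation theory we use only the Murnaghan--Nakayama rule and the product formula for $\dim\lambda$. No result of \cite{Ra25}, and no earlier asymptotic result on characters, is assumed.

\subsection{Previous work on the subject}
The theorems of Sections \ref{SecMain} and \ref{SecApp} are due to Raposo. Our contribution is the proof, namely the induction based on \eqref{EqIntro} and its combination with the martingale. The ingredients have the following history.

\begin{itemize}
\item \textbf{Approximate factorization of characters.} The law of large numbers goes back to Biane \cite{Bi98,Bi01}. \'Sniady \cite{Sn06} used a genus expansion to prove a single-level equivalence under the stronger condition that cumulants of order $r$ are $O(n^{1-r})$. He also found the single-level covariance and its behavior under restriction. Our Proposition \ref{PropKey} is a polynomial form of his factorization property for irreducible characters.

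\item \textbf{Frobenius' residue formula.} The work closest to our algebraic part is that of Rattan and \'Sniady \cite{RS08}. They iterate the classical computation of Lemma \ref{LemResidue} (see \cite[I.7, Example 7]{Ma95}) to express every character as a multiple residue, and they suggest that this could simplify the cumulant calculations of \cite{Sn06}. We take only one step of their iteration and apply it to the logarithm. The passage from Frobenius' formula to free cumulants appears in \cite{Bi03,IO02}, and the kernel in \eqref{EqKernel} is familiar from second order freeness \cite{CMSS07}.

\item \textbf{Hermite polynomials and martingales.} For the Plancherel measure, characters are asymptotically Hermite polynomials in the characters of cycles. This underlies the proofs of Kerov's central limit theorem in \cite{Ho98,IO02}. The backward martingale property of normalized characters is the basis of the method of Vershik and Kerov \cite{VK81}, and Fulman \cite{Fu06} used martingales to study Gaussian limits of character ratios.

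\item \textbf{Generating functions and difference operators.} The model for Raposo's theorems is the work of Bufetov and Gorin on Schur generating functions \cite{BG18,BG19}. Han and Xiong \cite{HX26} recently derived Gaussian fluctuations for Gelfand measures from a difference operator on the Young graph.

\item \textbf{Gaussian Free Fields.} We turn a double contour integral into a Green function in the manner of \cite{Bo14,BG18,Ra25}, using a conformal map studied by Biane \cite{Bi97}. For semicircular level lines, the description of the conditioning as the removal of a Brownian mode appears in \cite{Ra26}.
\end{itemize}

\subsection{Organization of the article}
Section \ref{SecMain} states the main theorems and Section \ref{SecApp} their consequence for height functions. Section \ref{SecExpansion} studies $\ln\A_\lambda$ for one diagram. Sections \ref{SecLLN} and \ref{SecCLT} complete the proof of the main theorems. Section \ref{SecAppProofs} is needed only for the applications.

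\section{Main results}\label{SecMain}

\subsection{The Young generating function}

Throughout, $n$ is the scaling parameter and $\eps=n^{-1/2}$. Partitions of every size are rescaled with this same $n$. For a tuple $\bk=(k_1,\dots,k_r)$ of positive integers, write $x_\bk=x_{k_1}\cdots x_{k_r}$ and $\partial_\bk=\partial_{k_1}\cdots\partial_{k_r}$, where $\partial_k=\partial/\partial x_k$. The letter $r$ always denotes the length of $\bk$. Let $\sigma[\bk]$ be a product of disjoint cycles of lengths $k_1,\dots,k_r$, and let $\chi_\lambda$ be the irreducible character indexed by $\lambda$.

\begin{definition}
For a partition $\lambda$, let $\A_\lambda$ be the formal power series in $x_1,x_2,\dots$ with
\[
\partial_\bk\A_\lambda(0)=n^{\frac12\sum_i(k_i-1)}\,\frac{\chi_\lambda(\sigma[\bk])}{\dim\lambda},
\]
where the character is read as $0$ if $\sigma[\bk]$ moves more than $|\lambda|$ points. The \textbf{Young generating function} of a probability measure $\rho_n$ on $\Y_n$ is $\A_{\rho_n}=\sum_\lambda\rho_n(\lambda)\A_\lambda$.
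\end{definition}

This is the series of \cite{Ra25}, written through its Taylor coefficients. Cycles of length one are trivial, so $\partial_1\A_\lambda=\A_\lambda$.

\subsection{Preliminaries}

The content of the box in row $i$ and column $j$ is $\operatorname{ct}(\square)=j-i$. Kerov's transition measure $m_K[\lambda]$ is the probability measure with Stieltjes transform $\prod_b(u-b)/\prod_a(u-a)$, where $a$ and $b$ run over the contents of the addable and the removable boxes, respectively \cite{Ke93}. Put
\[
X_k(\lambda)=n^{-k/2}\int_\R x^k\,m_K[\lambda](dx).
\]
Adding a box of content $a$ multiplies the Stieltjes transform by $(u-a)^2/((u-a)^2-1)$. Therefore
\begin{equation}\label{EqG}
G_\lambda(u):=\sum_{k\ge0}X_k(\lambda)u^{-k-1}
=\frac1u\prod_{\square\in\lambda}\Big(1-\frac{\eps^2}{(u-\eps\operatorname{ct}(\square))^2}\Big)^{-1}.
\end{equation}
In particular $X_0=1$, $X_1=0$ and $X_2=|\lambda|/n$.

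Joint cumulants are denoted by $\kappa$. A family of random variables \emph{converges in moments} if all its joint moments converge, or equivalently if all its joint cumulants do. Limits and expectations of formal series are taken coefficientwise. Coefficients in $u,v$ are extracted at infinity, and coefficients in $z,w$ at zero.

\subsection{Law of large numbers}
For each $n$ let $\rho_n$ be a probability measure on $\Y_n$, and regard the $X_k$ as random variables under $\rho_n$.

\begin{definition}
The sequence $\rho_n$ is \textbf{LLN-appropriate} if there are numbers $c_k$ with
\[
\partial_k\ln\A_{\rho_n}(0)\to c_k,\qquad \partial_\bk\ln\A_{\rho_n}(0)\to0\quad(r\ge2).
\]
It \textbf{satisfies a LLN} if there are numbers $a_k$ with
\[
\E X_k\to a_k,\qquad \kappa(X_{k_1},\dots,X_{k_r})\to0\quad(r\ge2).
\]
\end{definition}

Necessarily $c_1=1$. Given such a sequence $c$ and a number $\alpha>0$, define
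\begin{equation}\label{EqK}
F(z)=\sum_{k\ge1}c_kz^{k-1},\qquad K_\alpha(z)=\frac\alpha z+zF(z),\qquad
a_k^\alpha=[z^{-1}]\frac{K_\alpha(z)^{k+1}}{\alpha(k+1)}.
\end{equation}

\begin{theorem}\label{ThmLLN}
The sequence $\rho_n$ satisfies a LLN if and only if it is LLN-appropriate. In that case $a_k=a_k^1$.
\end{theorem}

\subsection{Central limit theorem}

\begin{definition}
The sequence $\rho_n$ is \textbf{CLT-appropriate} if there are numbers $c_k$, $d_{k,l}$ with
\[
\partial_k\ln\A_{\rho_n}(0)\to c_k,\quad n\,\partial_k\partial_l\ln\A_{\rho_n}(0)\to d_{k,l},\quad
n^{r/2}\partial_\bk\ln\A_{\rho_n}(0)\to0\quad(r\ge3).
\]
It \textbf{satisfies a CLT} if there are numbers $a_k$, $b_{k,l}$ with
\[
\E X_k\to a_k,\quad n\,\kappa(X_k,X_l)\to b_{k,l},\quad n^{r/2}\kappa(X_{k_1},\dots,X_{k_r})\to0\quad(r\ge3).
\]
\end{definition}

Put $Q(z,w)=\sum_{k,l\ge1}d_{k,l}z^kw^l$ and
\begin{align}
\Gamma_\alpha(z,w)&=-zw\,\partial_z\partial_w\bigg(\frac{zwF(z)F(w)}{\alpha}
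+\ln\Big(1-zw\frac{zF(z)-wF(w)}{\alpha(z-w)}\Big)\bigg),\label{EqGamma}\\
b_{k,l}^{\alpha,\beta}&=\frac1{\alpha\beta}\,[z^{-1}w^{-1}]\,K_\alpha(z)^kK_\beta(w)^l
\big(Q(z,w)+\Gamma_{\max(\alpha,\beta)}(z,w)\big).\label{Eqb}
\end{align}

\begin{theorem}\label{ThmCLT}
The sequence $\rho_n$ satisfies a CLT if and only if it is CLT-appropriate. In that case $a_k=a_k^1$ and $b_{k,l}=b_{k,l}^{1,1}$.
\end{theorem}

\subsection{Multilevel theorems}

Sample a shape from $\rho_n$, and then a uniformly random standard Young tableau of that shape. For $0<\alpha\le1$, let $\lambda^\alpha$ be the diagram occupied by the entries $1,\dots,\lfloor\alpha n\rfloor$, and let $X_k^\alpha=X_k(\lambda^\alpha)$. Erasing the entries in decreasing order is a Markov chain, which passes from $\lambda$ to a diagram $\nu\subset\lambda$ with one box fewer with probability $\dim\nu/\dim\lambda$. Over several steps the probability is $\dim(\lambda/\nu)\dim\nu/\dim\lambda$, so this is the multilevel law of \cite{Ra25}.

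\begin{theorem}\label{ThmMultiLLN}
If $\rho_n$ is LLN-appropriate, then for all levels in $(0,1]$,
\[
\E X_k^\alpha\to a_k^\alpha,\qquad \kappa(X_{k_1}^{\alpha_1},\dots,X_{k_r}^{\alpha_r})\to0\quad(r\ge2).
\]
\end{theorem}

\begin{theorem}\label{ThmMultiCLT}
If $\rho_n$ is CLT-appropriate, then for all levels in $(0,1]$,
\[
\E X_k^\alpha\to a_k^\alpha,\quad n\,\kappa(X_k^\alpha,X_l^\beta)\to b_{k,l}^{\alpha,\beta},\quad
n^{r/2}\kappa(X_{k_1}^{\alpha_1},\dots,X_{k_r}^{\alpha_r})\to0\quad(r\ge3).
\]
\end{theorem}

\section{Applications}\label{SecApp}

\subsection{Height functions and the models}
The height function of the tableau is
\[
\textup{H}(x,\alpha n)=\sum_{\square\in\lambda^\alpha}\max\big(0,1-|x-\operatorname{ct}(\square)|\big).
\]
It interpolates linearly between the lengths of the diagonals of $\lambda^\alpha$. We study its moments
\[
\mathcal M_{\alpha,k}=\sqrt\pi\int_\R x^k\big(\textup{H}(\sqrt n\,x,\alpha n)-\E\textup{H}(\sqrt n\,x,\alpha n)\big)\,dx,\qquad k\ge0.
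\]
Each of the following models comes with a compactly supported probability measure $\tau$ and with numbers $q_\alpha>0$. We write $G_\tau(\zeta)=\int(\zeta-x)^{-1}\tau(dx)$.

\begin{enumerate}
\item[(I)] \textbf{Extreme characters of $S_\infty$.} Take Thoma parameters $\mathsf a_i,\mathsf b_i\ge0$, depending on $n$, with $\gamma=1-\sum_i(\mathsf a_i+\mathsf b_i)\ge0$, and put
\[
\tau_n=\gamma\delta_0+\sum_i\mathsf a_i\delta_{\sqrt n\,\mathsf a_i}+\sum_i\mathsf b_i\delta_{-\sqrt n\,\mathsf b_i}.
\]
The associated character is multiplicative over disjoint cycles and has the value $n^{-(k-1)/2}\int x^{k-1}\tau_n(dx)$ on a $k$-cycle \cite{VK81}. Its restriction to $S_n$ is $\sum_\lambda\rho_n(\lambda)\chi_\lambda/\dim\lambda$, which defines $\rho_n$. Assume that the moments of $\tau_n$ converge to those of $\tau$, and set $q_\alpha=1$. The case $\tau_n=\delta_0$ is the \textbf{Plancherel growth process}.

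\item[(II)] \textbf{Tableaux of fixed shape.} Let each $\rho_n$ be a point mass, and assume that the $X_k$ converge to the moments of a compactly supported measure $\mu$. Then $\mu$ has mean $0$ and variance $1$. Its co-transition measure is the probability measure $\tau$ with $1/G_\mu(\zeta)=\zeta-G_\tau(\zeta)$, see \cite{Ro04}. Set $q_\alpha=1-\alpha$ and consider $\alpha<1$, since the top level does not fluctuate.
\end{enumerate}

Convergence of moments is the form in which the computations of \cite{Ra25} use the hypotheses. It follows from weak convergence whenever the supports stay in a fixed interval.

\subsection{The conditioned Gaussian Free Field}
Let $\HH$ be the upper half-plane and put
\[
U_\alpha(\zeta)=\alpha\zeta+q_\alpha G_\tau(\zeta),\qquad s_\alpha=\frac{\alpha}{q_\alpha},\qquad
s(\zeta)=\int\frac{\tau(dx)}{|\zeta-x|^2}.
\]
For real $x$ the equation $U_\alpha(\zeta)=x$ has at most one root $\zeta_\alpha(x)\in\HH$, and this root lies on the level line $s=s_\alpha$ (see Section \ref{SecAppProofs}). Let $J_\alpha$ be the set of $x$ for which the root exists. Let $\mathfrak G$ be the Gaussian Free Field on $\HH$, with covariance $-\frac1{2\pi}\ln\big|\frac{\zeta-\omega}{\zeta-\bar\omega}\big|$, and let $\mathfrak G_{\alpha,k}=\int_{J_\alpha}x^k\,\mathfrak G(\zeta_\alpha(x))\,dx$.

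\begin{theorem}\label{ThmGFF}
In models \textup{(I)} and \textup{(II)}, the family $(\mathcal M_{\alpha,k})$ converges in moments to a centered Gaussian family with covariance
$\int_{J_\beta}\int_{J_\alpha}x^ky^l\,\mathcal K(\zeta_\alpha(x),\zeta_\beta(y))\,dx\,dy$, where
\[
\mathcal K(\zeta,\omega)=-\frac1{2\pi}\ln\Big|\frac{\zeta-\omega}{\zeta-\bar\omega}\Big|
-\frac{\min(s(\zeta),s(\omega))}{\pi}\,\Im\zeta\,\Im\omega .
\]
The limit has the law of $(\mathfrak G_{\alpha,k})$ conditioned on $\mathfrak G_{\alpha,0}=0$ for all $\alpha$.
\end{theorem}

\begin{remark}
In the coordinate $z=1/\bar\zeta$, the kernel $\mathcal K$ is that of the field $\mathfrak C$ in \cite{Ra25}. For the Plancherel growth process one finds $s=|z|^2$ and $z=x/2+i\sqrt{\alpha-x^2/4}$, and times $\alpha>1$ are reached by replacing $n$ with a multiple of $n$. In model \textup{(II)} our level parameter is $\alpha/(1-\alpha)$. It replaces the two expressions $1-1/\alpha$ and $1/(1-\alpha)$ that are printed for this quantity in \cite{Ra25}.
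\end{remark}

\section{Expansion of the generating function of one diagram}\label{SecExpansion}

\subsection{Removing a border strip}

Suppose that $\lambda/\nu$ is a border strip with $k$ boxes occupying $h+1$ rows. Its contents are $k$ consecutive integers. Let $u_\nu$ be $\eps$ times the largest of them, and put
\[
p_k(\lambda,\nu)=(-1)^h\,n^{(k-1)/2}\,\frac{\dim\nu}{\dim\lambda}.
\]
The Murnaghan--Nakayama rule \cite[I.7]{Ma95} states that $\chi_\lambda(\sigma[k,\bk])=\sum_\nu(-1)^h\chi_\nu(\sigma[\bk])$ whenever $|\lambda|\ge k+k_1+\dots+k_r$, the sum being over all such $\nu$. In other words,
\begin{equation}\label{EqMN}
\partial_k\A_\lambda=\sum_\nu p_k(\lambda,\nu)\,\A_\nu .
\end{equation}
Here and below, an identity between series attached to $\lambda$ means that each coefficient agrees as soon as $|\lambda|$ exceeds a bound depending only on that coefficient. This suffices, since $|\lambda^\alpha|\to\infty$.

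\begin{lemma}\label{LemResidue}
Let $|\lambda|=m\ge k$ and $t=m/n$. For every polynomial $P$,
\begin{equation}\label{EqI}
\sum_\nu p_k(\lambda,\nu)P(u_\nu)=-\frac1k\,[u^{-1}]\;P(u)\prod_{j=0}^{k-1}\frac{1}{(t-j\eps^2)\,G_\lambda(u-j\eps)}.
\end{equation}
\end{lemma}

\begin{proof}
The substitution $u\mapsto\eps u$ reduces the claim to the case $n=1$. Put $\ell_i=\lambda_i-i$ for $1\le i\le m$, and write $y^{\downarrow k}=y(y-1)\cdots(y-k+1)$. The product \eqref{EqG} telescopes along each row, giving $1/G_\lambda(u)=(u+m)\prod_i\frac{u-\ell_i-1}{u-\ell_i}$. So the product in \eqref{EqI} equals
\[
\frac{(u+m)^{\downarrow k}}{m^{\downarrow k}}\prod_{i=1}^m\frac{u-\ell_i-k}{u-\ell_i}.
\]
By the residue theorem, the right side of \eqref{EqI} is
\[
\sum_{i=1}^mP(\ell_i)\,\frac{(\ell_i+m)^{\downarrow k}}{m^{\downarrow k}}\prod_{j\ne i}\frac{\ell_i-k-\ell_j}{\ell_i-\ell_j}.
\]
The $i$th term vanishes unless $\ell_i-k$ is at least $-m$ and differs from every $\ell_j$. This is exactly the condition for a strip of size $k$ with largest content $\ell_i$ to be removable. The removal replaces $\ell_i$ by $\ell_i-k$, and $h$ is the number of $\ell_j$ between these two values. By the formula $\dim\lambda=m!\prod_{i<j}(\ell_i-\ell_j)/\prod_i(\ell_i+m)!$ \cite[I.7]{Ma95} and its counterpart for $\nu$, the coefficient of $P(\ell_i)$ is $(-1)^h\dim\nu/\dim\lambda$.
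\end{proof}

\subsection{The recursion}

We now treat $\eps,t,X_3,X_4,\dots$ as indeterminates. Let $\cR_0$ be the real algebra generated by $\eps$, $t$ and the fractions $1/(t-j\eps^2)$, $j\ge0$. Put
\[
\cR=\cR_0[X_3,X_4,\dots],\qquad G(v)=v^{-1}+tv^{-3}+\sum_{j\ge3}X_jv^{-j-1}.
\]
Every $f\in\cR$ has a value $f(\lambda)$ on all large enough partitions, obtained from $\eps=n^{-1/2}$, $t=|\lambda|/n$ and $X_j=X_j(\lambda)$. The values of an element of $\cR_0$ at $\lambda^\alpha$ are deterministic, and they converge as $n\to\infty$, because $(t,\eps)\to(\alpha,0)$.

Give \emph{weight} $0$ to $\cR_0$, weight $j$ to $X_j$, and weight $1$ to an extra variable $u$. The weight of a polynomial is the largest weight of its monomials. We use two operations.

\emph{Removing a strip.} Define a homomorphism of $\R[\eps]$-algebras $T_k:\cR\to\cR[u]$ by comparing coefficients of powers of $v$ in
\begin{equation}\label{EqT}
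T_kG(v)=G(v)\prod_{j=0}^{k-1}\Big(1-\frac{\eps^2}{(v-u+j\eps)^2}\Big).
\end{equation}
In particular $T_kt=t-k\eps^2$, so $T_k$ is well defined on the fractions. On the generators, and hence on all of $\cR$, the map $T_k$ does not increase weights and is the identity modulo $\eps^2$. So $\Delta_k=\eps^{-2}(T_k-1)$ maps $\cR$ to $\cR[u]$ without increasing weights. By \eqref{EqG},
\begin{equation}\label{EqDelta}
n\big(f(\nu)-f(\lambda)\big)=(\Delta_kf)(\lambda)\big|_{u=u_\nu}.
\end{equation}

\emph{Summing over strips.} Let $I_k:\cR[u]\to\cR$ send $P$ to the right side of \eqref{EqI}, with $G$ in place of $G_\lambda$. The coefficient of $u^{1-i}$ in $1/G(u-j\eps)$ has weight at most $i$. Hence $I_k$ increases weights by at most $k+1$.

\begin{proposition}\label{PropKey}
For every $\bk=(k_1,\dots,k_r)$, $r\ge1$, there is an element $\Phi_\bk\in\cR$ of weight at most $\|\bk\|:=\sum_i(k_i+1)$ such that
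\[
\partial_\bk\ln\A_\lambda(0)=n^{1-r}\,\Phi_\bk(\lambda)
\]
for all $n$ and all $\lambda$ whose size exceeds a bound depending only on $\bk$.
\end{proposition}

\begin{proof}
Let $\Phi_\lambda(x)=n^{-1}\ln\A_\lambda(nx)$. We must show that $\partial_\bk\Phi_\lambda(0)=\Phi_\bk(\lambda)$. Dividing \eqref{EqMN} by $\A_\lambda$ gives \eqref{EqIntro}. Applying $\partial_\bk$ to \eqref{EqIntro} at $x=0$ gives
\[
\partial_k\partial_\bk\Phi_\lambda(0)=\sum_\nu p_k(\lambda,\nu)\sum_\pi\prod_{B\in\pi}
n\big(\partial_{\bk_B}\Phi_\nu(0)-\partial_{\bk_B}\Phi_\lambda(0)\big),
\]
where $\pi$ runs over the set partitions of $\{1,\dots,r\}$ and $\bk_B=(k_i)_{i\in B}$. By \eqref{EqDelta}, Lemma \ref{LemResidue} and induction on $r$, the elements
\begin{equation}\label{EqRec}
\Phi_{(k)}=I_k[1],\qquad \Phi_{(k,\bk)}=I_k\Big[\sum_\pi\prod_{B\in\pi}\Delta_k\Phi_{\bk_B}\Big]
\end{equation}
have the required values and weights.
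\end{proof}

\subsection{The first two coefficients}

Put $Y_k=\Phi_{(k)}$, so that $Y_k(\lambda)$ is the rescaled character of a $k$-cycle and $Y_1=1$. The variable $X_{k+1}$ first enters $1/G(u-j\eps)$ through the term $-X_{k+1}u^{-k}$. Hence, for $k\ge2$,
\[
Y_k\prod_{j=0}^{k-1}(t-j\eps^2)=X_{k+1}+\big(\text{an element of $\cR_0[X_3,\dots,X_k]$ of weight at most $k+1$}\big).
\]
This triangular system can be inverted. So $\cR$ is also the polynomial ring $\cR_0[Y_2,Y_3,\dots]$, and weights can be computed by giving $Y_k$ weight $k+1$. We write $f(Y;t,\eps)$ for $f\in\cR$ expressed in these variables.

\begin{lemma}\label{LemLeading}
Let $c_1=1$, and let $c_2,c_3,\ldots\in\R$ and $\alpha>0$ be arbitrary. At the point $(Y;t,\eps)=(c;\alpha,0)$, the series $\alpha G$ and $K_\alpha$ are inverse to each other under composition, and
\[
X_k=a_k^\alpha,\qquad \sum_{k,l\ge1}\Phi_{(k,l)}z^kw^l=-\Gamma_\alpha(z,w).
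\]
\end{lemma}

\begin{proof}
Each coefficient in these identities involves finitely many variables, so we may assume that only finitely many $X_j$ are nonzero. Then $g=\alpha G$ is univalent near infinity, with an inverse $K(z)=\alpha/z+O(z)$. For $\phi$ meromorphic at infinity, the substitution $u=K(z)$ in a contour integral gives
\begin{equation}\label{EqChange}
[u^{-1}]\,\phi(u)=-[z^{-1}]\,\phi(K(z))K'(z).
\end{equation}
Therefore $c_k=-\frac1k[u^{-1}]g(u)^{-k}=\frac1k[z^{k-1}]K'(z)=[z^k]K(z)$, that is, $K=K_\alpha$. In the same way,
\[
\alpha X_k=[u^{-1}]\,u^kg(u)=-[z^{-1}]\,zK^kK'=[z^{-1}]\frac{K^{k+1}}{k+1}.
\]

Modulo $\eps$, the map $\Delta_k$ is a derivation and $Y_l=-\frac1l[v^{-1}](tG(v))^{-l}$. Also, by \eqref{EqT}, $\Delta_k$ multiplies $tG(v)$ by $-k\big(t^{-1}+(v-u)^{-2}\big)$ modulo $\eps$. At our point this gives
\[
\Delta_kY_l=\frac{kl\,c_l}{\alpha}-k\,[v^{-1}]\frac{g(v)^{-l}}{(v-u)^2}.
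\]
Now $\Phi_{(k,l)}=I_k[\Delta_kY_l]$ by \eqref{EqRec}. Using \eqref{EqChange} first in $v$ and then in $u$, we obtain
\[
\Phi_{(k,l)}-\frac{kl\,c_kc_l}{\alpha}=[u^{-1}][v^{-1}]\frac{g(u)^{-k}g(v)^{-l}}{(v-u)^2}
=[z^{k-1}][w^{l-1}]\frac{K'(z)K'(w)}{(K(z)-K(w))^2}.
\]
The last kernel is $\partial_z\partial_w\ln(K(w)-K(z))$. Factoring $\alpha(z-w)/(zw)$ out of $K(w)-K(z)$ gives
\begin{equation}\label{EqKernel}
\frac{K_\alpha'(z)K_\alpha'(w)}{(K_\alpha(z)-K_\alpha(w))^2}
=\frac1{(z-w)^2}+\partial_z\partial_w\ln\Big(1-zw\frac{zF(z)-wF(w)}{\alpha(z-w)}\Big).
\end{equation}
The first term does not contribute, because $[w^{l-1}](z-w)^{-2}=lz^{-l-1}$. Comparing with \eqref{EqGamma} finishes the proof.
\end{proof}

\section{LLN: Proof of Theorems \ref{ThmLLN} and \ref{ThmMultiLLN}}\label{SecLLN}

\subsection{The martingale}
Let $\mathcal F_\beta$ be the $\sigma$-algebra generated by the diagrams $\lambda^{\beta'}$ with $\beta'\ge\beta$. For $k=1$, the weights in \eqref{EqMN} are the transition probabilities of our Markov chain, and $\partial_1\A_\lambda=\A_\lambda$. Hence
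\begin{equation}\label{EqMart}
\E[\A_{\lambda^\alpha}\mid\mathcal F_\beta]=\A_{\lambda^\beta}\quad(\alpha\le\beta),\qquad\text{and so}\qquad
\E\A_{\lambda^\alpha}=\A_{\rho_n}.
\end{equation}

The variable $x_1$ enters $\ln\A_{\rho_n}$ only through the summand $x_1$, so it plays no role in the definitions of appropriateness, and $d_{k,1}=d_{1,k}=0$. The symmetric series $\Gamma_\alpha$ likewise has no terms $z^kw$ or $zw^k$, because $\Phi_{(k,1)}=I_k[\Delta_k1]=0$. From now on we set $x_1=0$, let all indices of $x$ start at $2$, and write $\langle y,x\rangle=\sum_ky_kx_k$. A symmetric series $C(z,w)=\sum C_{k,l}z^kw^l$ is identified with its matrix of coefficients, and $C[x]=\sum C_{k,l}x_kx_l$.

The following observation yields both directions of both equivalences. In it, the variable $y_k$ has weight $k+1$.

\begin{lemma}\label{LemBasis}
Let $W(y,x)=\exp(\langle y,x\rangle-\frac12C[x])$. Let $W_n(y,x)$ be series in $x$ such that each $\partial_\bk W_n(y,0)$ is, for large $n$, a real polynomial in $y$ of weight at most $\|\bk\|$. Suppose that $W_n\to W$ coefficientwise. Then, for any random vectors $\eta_n$ with finite moments, $\E W_n(\eta_n,x)$ converges if and only if $\E W(\eta_n,x)$ converges, and the limits are equal.
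\end{lemma}

\begin{proof}
The polynomials of weight at most $d$ form a finite-dimensional space. The polynomial $\partial_\bk W(y,0)$ is the monomial $y_\bk$ plus a linear combination of its proper divisors. So these polynomials, for unordered $\bk$ with $\|\bk\|\le d$, form a basis of that space. The matrix that expresses the $\partial_\bk W_n(y,0)$ in this basis tends to the identity, and hence so does its inverse. The same matrix relates the two vectors of expectations.
\end{proof}

\subsection{Law of large numbers and its converse}

\begin{proof}[Proof of Theorems \ref{ThmLLN} and \ref{ThmMultiLLN}]
Fix $\alpha$ and put $t_n=\lfloor\alpha n\rfloor/n$. By Proposition \ref{PropKey}, $\A_{\lambda^\alpha}(x)=W_n(Y(\lambda^\alpha),x)$, where
\[
W_n(y,x)=\exp\Big(\langle y,x\rangle+\sum_{\bk:\,r\ge2}\frac{\eps^{2r-2}}{r!}\,\Phi_\bk(y;t_n,\eps)\,x_\bk\Big)\longrightarrow e^{\langle y,x\rangle}.
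\]
The weight condition of Lemma \ref{LemBasis} passes from the exponent to $W_n$, because $\|\bk\|$ is additive.

Being LLN-appropriate means that $\A_{\rho_n}\to e^{\langle c,x\rangle}$ for some $c$. By \eqref{EqMart} and Lemma \ref{LemBasis} with $C=0$, this holds if and only if $Y(\lambda^\alpha)$ converges in moments to the constant vector $c$. The $X_k^\alpha$ and the $Y_k(\lambda^\alpha)$ are polynomials in each other, with deterministic convergent coefficients. So an equivalent condition is that the $X_k^\alpha$ converge in moments to constants. By Lemma \ref{LemLeading} these constants are the $a_k^\alpha$.

For $\alpha=1$ this is Theorem \ref{ThmLLN}. For every $\alpha$ it gives $X_k^\alpha\to a_k^\alpha$ in $L^p$ for all $p<\infty$. Theorem \ref{ThmMultiLLN} follows by H\"older's inequality.
\end{proof}

\section{CLT: Proof of Theorems \ref{ThmCLT} and \ref{ThmMultiCLT}}\label{SecCLT}

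In this section, $o(1)$ denotes a random variable that tends to $0$ in $L^p$ for all $p<\infty$, or a series with such coefficients. We use the delta method in the following form. Let $V_n$ be random vectors such that $\E V_n\to v$ and each moment of $\eta_n=\sqrt n(V_n-\E V_n)$ is bounded in $n$. Let $f_n\to f$ be polynomials of bounded degree in a fixed finite set of variables. Expanding $f_n(\E V_n+\eps\eta_n)$ in powers of $\eps\eta_n$ gives
\begin{equation}\label{EqDeltaMethod}
\sqrt n\big(f_n(V_n)-\E f_n(V_n)\big)=\langle\nabla f(v),\eta_n\rangle+o(1).
\end{equation}

\subsection{Central limit theorem and its converse}

\begin{proof}[Proof of the equivalence in Theorem \ref{ThmCLT}]
By Theorem \ref{ThmLLN}, either condition implies that $\rho_n$ is LLN-appropriate, so we assume this. Put $c_k^{(n)}=\partial_k\ln\A_{\rho_n}(0)$. Then $c^{(n)}\to c$, and $c^{(n)}=\E Y(\lambda^\alpha)$ by \eqref{EqMart}. Define
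\[
\xi^\alpha=\sqrt n\big(Y(\lambda^\alpha)-c^{(n)}\big),\qquad
Z^\alpha(x)=e^{-\sqrt n\langle c^{(n)},x\rangle}\A_{\lambda^\alpha}(\sqrt n\,x).
\]
By Proposition \ref{PropKey} and Lemma \ref{LemLeading}, $Z^\alpha(x)=W_n(\xi^\alpha,x)$, where now
\begin{equation}\label{EqW}
\begin{split}
W_n(y,x)&=\exp\Big(\langle y,x\rangle+\sum_{\bk:\,r\ge2}\frac{\eps^{r-2}}{r!}\,\Phi_\bk(c^{(n)}+\eps y;t_n,\eps)\,x_\bk\Big)\\
&\longrightarrow\exp\Big(\langle y,x\rangle-\tfrac12\Gamma_\alpha[x]\Big).
\end{split}
\end{equation}
The substitution $Y=c^{(n)}+\eps y$ does not increase weights, so Lemma \ref{LemBasis} applies.

By \eqref{EqMart}, the series $\ln\E Z^\alpha(x)$ is $\ln\A_{\rho_n}(\sqrt n\,x)$ with its linear part deleted. So $\rho_n$ is CLT-appropriate, with second order data $Q$, if and only if $\E Z^\alpha(x)\to\exp(\frac12Q[x])$. By Lemma \ref{LemBasis} this is equivalent to
\begin{equation}\label{EqOneLevel}
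\E\,e^{\langle\xi^\alpha,x\rangle}\longrightarrow\exp\big(\tfrac12C_\alpha[x]\big),\qquad C_\alpha:=Q+\Gamma_\alpha .
\end{equation}
Take $\alpha=1$. We have shown that $\rho_n$ is CLT-appropriate if and only if $\xi^1$ converges in moments to some centered Gaussian family. Apply \eqref{EqDeltaMethod} to $X$ as a polynomial in $Y$, and to $Y$ as a polynomial in $X$. It shows that $\xi^1$ has such a limit if and only if $\sqrt n(X-\E X)$ does, which is the statement that $\rho_n$ satisfies a CLT.
\end{proof}

\subsection{Multilevel central limit theorem}

\begin{proof}[Proof of Theorem \ref{ThmMultiCLT} and of the formulas in Theorem \ref{ThmCLT}]
The means are given by Theorem \ref{ThmMultiLLN}. By \eqref{EqOneLevel}, all moments of each $\xi^\alpha$ are bounded. So \eqref{EqW} gives $Z^\alpha(x)=\exp(\langle\xi^\alpha,x\rangle-\frac12\Gamma_\alpha[x])+o(1)$. For $\alpha<\beta$ we have $\E[Z^\alpha\mid\mathcal F_\beta]=Z^\beta$ by \eqref{EqMart}, and conditional expectation is a contraction of $L^p$. Hence
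\[
\E\big[e^{\langle\xi^\alpha,x\rangle}\bigm|\mathcal F_\beta\big]
=e^{\langle\xi^\beta,x\rangle}\exp\big(\tfrac12(C_\alpha-C_\beta)[x]\big)+o(1).
\]
Take levels $\alpha_1<\dots<\alpha_N$ and sets of variables $x^1,\dots,x^N$. Condition successively on $\mathcal F_{\alpha_2},\dots,\mathcal F_{\alpha_N}$, bound the errors by H\"older's inequality, and use \eqref{EqOneLevel} at the last level. With the convention $C_{\alpha_{N+1}}=0$, this gives
\[
\E\exp\Big(\sum_{i=1}^N\langle\xi^{\alpha_i},x^i\rangle\Big)\longrightarrow
\exp\Big(\frac12\sum_{i=1}^N(C_{\alpha_i}-C_{\alpha_{i+1}})[x^1+\dots+x^i]\Big).
\]
The exponent is quadratic, and the matrix pairing $x^i$ with $x^j$ telescopes to $C_{\max(\alpha_i,\alpha_j)}$. So the $\xi^\alpha$ converge jointly in moments to a centered Gaussian family, with covariance $C_{\max(\alpha,\beta)}$ between levels $\alpha$ and $\beta$.

By \eqref{EqDeltaMethod}, the variables $\sqrt n(f(\lambda^\alpha)-\E f(\lambda^\alpha))$, for $f\in\cR$ and $0<\alpha\le1$, also converge jointly in moments to a centered Gaussian family, and
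\begin{equation}\label{EqGeneralCov}
n\,\kappa\big(f(\lambda^\alpha),\tilde f(\lambda^\beta)\big)\longrightarrow
\sum_{i,j\ge2}\frac{\partial f(c;\alpha,0)}{\partial c_i}\,\frac{\partial\tilde f(c;\beta,0)}{\partial c_j}\,[z^iw^j]\,C_{\max(\alpha,\beta)}(z,w).
\end{equation}
For $f=X_k$, Lemma \ref{LemLeading} gives $f(c;\alpha,0)=a_k^\alpha$, and $\partial a_k^\alpha/\partial c_i=\alpha^{-1}[z^{-1}]\,z^iK_\alpha(z)^k$ by \eqref{EqK}. With $\tilde f=X_l$, the limit in \eqref{EqGeneralCov} is therefore \eqref{Eqb}.
\end{proof}

This completes the proof of all the theorems of Section \ref{SecMain}.

\section{Proofs of applications}\label{SecAppProofs}

\subsection{Computation of covariance}

In model (I), multiplicativity shows that each coefficient of $\ln\A_{\rho_n}$ agrees, for large $n$, with that of a linear series, in which $x_k$ is multiplied by the $(k-1)$st moment of $\tau_n$. So $\rho_n$ is CLT-appropriate, with $Q=0$ and $zF(z)=G_\tau(1/z)$. Here we put $\zeta=1/z$.

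In model (II), $\rho_n$ trivially satisfies a CLT, so it is CLT-appropriate by Theorem \ref{ThmCLT}. Since $\xi^1=0$, we have $Q=-\Gamma_1$ by \eqref{EqOneLevel}. By Lemma \ref{LemLeading}, $K_1$ is the inverse of $G_\mu$. Here we put $\zeta=K_1(z)$, so that $1/z=\zeta-G_\tau(\zeta)$.

In both models $F$ is analytic at $0$, and
\begin{equation}\label{EqCoord}
zF(z)=G_\tau(\zeta),\qquad K_\alpha(z)=U_\alpha(\zeta).
\end{equation}
Let $\omega$ be related to $w$ as $\zeta$ is to $z$.

Put $P_k(\lambda^\alpha)=\eps\int x^k\,\textup{H}(x/\eps,\alpha n)\,dx$, so that $\mathcal M_{\alpha,k}=\sqrt{\pi n}\,(P_k(\lambda^\alpha)-\E P_k(\lambda^\alpha))$. Since $\int_{-1}^1(1-|x|)(u-x)^{-2}dx=-\ln(1-u^{-2})$, formula \eqref{EqG} gives
\[
\ln(uG(u))=\sum_{k\ge0}(k+1)P_k\,u^{-k-2}.
\]
Thus $P_k\in\cR$. Differentiating and using \eqref{EqChange}, we find that at the point $(c;\alpha,0)$
\[
(k+1)(k+2)P_k=-[u^{-1}]\,u^{k+2}\frac{G'(u)}{G(u)}=[z^{-1}]\frac{K_\alpha(z)^{k+2}}{z}.
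\]
By Section \ref{SecCLT}, the $\mathcal M_{\alpha,k}$ converge in moments to a centered Gaussian family $\mathcal M^\infty_{\alpha,k}$. For $\alpha\le\beta$, \eqref{EqGeneralCov} gives the covariance of $\mathcal M^\infty_{\alpha,k}$ and $\mathcal M^\infty_{\beta,l}$ as
\[
V=\frac{\pi}{(2\pi i)^2}\oint\!\!\oint\frac{K_\alpha(z)^{k+1}}{k+1}\,\frac{K_\beta(w)^{l+1}}{l+1}\,\frac{C_\beta(z,w)}{zw}\,dz\,dw .
\]
We integrate over circles with $|z|\ll|w|\ll1$. By \eqref{EqKernel},
\[
\frac{\Gamma_\beta(z,w)}{zw}=\frac1{(z-w)^2}-\frac{K_\beta'(z)K_\beta'(w)}{(K_\beta(z)-K_\beta(w))^2}-\frac{(zF(z))'\,(wF(w))'}{\beta}.
\]
The middle term contributes nothing to $V$. Indeed, in the variable $v=K_\beta(w)$ its only pole is $K_\beta(z)$, which lies outside the contour. By \eqref{EqCoord}, in both models the remaining part of $C_\beta\,dz\,dw/(zw)$ is
\[
\frac{d\zeta\,d\omega}{(\zeta-\omega)^2}-\frac{dG_\tau(\zeta)\,dG_\tau(\omega)}{s_\beta}.
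\]
Since $\oint U_\alpha^{k+1}dU_\alpha=0$, we may replace $dG_\tau(\zeta)$ by $-s_\alpha\,d\zeta$, and likewise $dG_\tau(\omega)$ by $-s_\beta\,d\omega$. Integrating by parts in both variables, we get
\begin{equation}\label{EqV}
V=-\frac1{4\pi}\oint\!\!\oint U_\alpha(\zeta)^kU_\beta(\omega)^l\Big(\ln\Big(1-\frac\omega\zeta\Big)-s_\alpha\zeta\omega\Big)\,dU_\alpha(\zeta)\,dU_\beta(\omega),
\end{equation}
over positively oriented contours with $|\zeta|\gg|\omega|\gg1$.

\subsection{Identification of the limit object}

We use the following result of Biane \cite{Bi97}. For a probability measure $\tau$ on $\R$ and $a>0$, the map $\zeta\mapsto\zeta+G_\tau(\zeta)/a$ is conformal from $\{\zeta\in\HH:s(\zeta)<a\}$ onto $\HH$, and it extends to a homeomorphism between the closures.

So $U_\alpha$ has a continuous inverse $\zeta_\alpha$ on $\overline{\HH}$, which maps $\HH$ onto $\{\zeta\in\HH:s(\zeta)<s_\alpha\}$. This inverse is real at large real points, so it extends by reflection to the complement of a real interval. We have $\Im U_\alpha(\zeta)=q_\alpha(s_\alpha-s(\zeta))\Im\zeta$, and $s$ strictly decreases as $\Im\zeta>0$ grows. Hence any root in $\HH$ of $U_\alpha(\zeta)=x\in\R$ satisfies $s=s_\alpha$, lies on the boundary of Biane's domain, and equals $\zeta_\alpha(x)$. This justifies the notation of Section \ref{SecApp}.

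\begin{proof}[Proof of Theorem \ref{ThmGFF}]
Substitute $\zeta=\zeta_\alpha(u)$ and $\omega=\zeta_\beta(v)$ in \eqref{EqV}. Shrinking a contour onto the real axis replaces the integrand by its lower boundary value minus its upper one. We do this first in $v$. It leaves an integral over $y\in J_\beta$, in which $\omega=\zeta_\beta(y)$ and the bracket in \eqref{EqV} has become
\begin{equation}\label{EqJump}
\ln\frac{\zeta-\bar\omega}{\zeta-\omega}+2is_\alpha\,\zeta\,\Im\omega .
\end{equation}
This function of $\zeta$ is analytic off the segment $[\bar\omega,\omega]$. In the interior of the segment $s>s_\beta\ge s_\alpha$. On the other hand $s(\zeta_\alpha(u))\le s_\alpha$ for all $u$, including boundary values, by Fatou's lemma. So for fixed $y$ we can shrink the $u$-contour as well. The only singularity met is at $u=y$ when $\alpha=\beta$. It is at most logarithmic, because $|u-y|=O(|\zeta_\alpha(u)-\omega|)$ for $u\in\overline\HH$ near $y$, so dominated convergence applies. At $\zeta=\zeta_\alpha(x)$, the jump of \eqref{EqJump} is
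\[
2\ln\Big|\frac{\zeta-\omega}{\zeta-\bar\omega}\Big|+4s_\alpha\,\Im\zeta\,\Im\omega .
\]
This equals $-4\pi\mathcal K(\zeta,\omega)$ for $x\in J_\alpha$ and vanishes for other $x$. The covariance formula follows.

Finally, put $m_{\alpha,k}=\int_{J_\alpha}x^k\,\Im\zeta_\alpha(x)\,dx$, and let $B$ be a standard Brownian motion independent of $\mathcal M^\infty$. The covariance formula says that
\[
\big(\mathfrak G_{\alpha,k}\big)_{\alpha,k}\ \overset{\textup{law}}{=}\
\big(\mathcal M^\infty_{\alpha,k}+m_{\alpha,k}\,B(s_\alpha/\pi)\big)_{\alpha,k}.
\]
We have $\mathcal M^\infty_{\alpha,0}=0$, because $|\lambda^\alpha|$ is deterministic. Since $\zeta_\alpha(u)=u/\alpha-q_\alpha/u+\cdots$, shrinking the contour in $\oint\zeta_\alpha(u)\,du$ gives $m_{\alpha,0}=\pi q_\alpha\ne0$. So conditioning on $\mathfrak G_{\alpha,0}=0$ for all $\alpha$ amounts to setting every $B(s_\alpha/\pi)$ equal to $0$, which leaves $\mathcal M^\infty$.
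\end{proof}

\end{document}
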